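\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An impurity under arbitrary forcing]{Long time behaviour of an impurity in the isotropic XY chain under arbitrary forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isotropic XY chain with a transverse field on one site, given by an arbitrary locally integrable function of time. We prove that the asymptotic equation for the impurity always has a solution, and that the dynamics converges to it in norm up to at most one trapped mode. At each fixed site the convergence has rate $t^{-1/4}$, uniformly in the field. The number of modes and the exponent are both optimal. For quasi-periodic fields this gives synchronisation with no smallness or Diophantine condition. For non-constant almost periodic fields of low frequency and any amplitude there is no trapped mode, and the rate is $t^{-1/2}$.

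\medskip\noindent
\textbf{MSC:} 82C10, 47A40, 45D05.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the spin chain
\[
H_N(t)=-g\sum_{j=1}^{N-1}\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\big)-v(t)\,\sigma^z_\kappa,\qquad 1<\kappa<N,
\]
where $v$ is a real function. The chain is equivalent to free fermions \cite{ABGM,G,CG1}. We use the normalisation of \cite{CG2} and rescale time so that $g=1$. In the thermodynamic limit, the evolution started at time $t_0$ is encoded in the unique solution $\psi_{t_0}(\xi,t)$, $\xi\in[-1,1]$, of the Volterra equation
\begin{equation}\label{volt}
(1+iW_{t_0})\psi=1,\qquad W_{t_0}\psi(\xi,t):=\int_{t_0}^tJ_0(t-s)e^{i\xi(t-s)}v(s)\psi(\xi,s)\,ds .
\end{equation}
Here $J_n$ are the Bessel functions. The formal limit $t_0\to-\infty$ gives the asymptotic equation
\begin{equation}\label{asy}
(1+iW_\infty)\psi=1,\qquad W_\infty\psi:=\lim_{t_0\to-\infty}W_{t_0}\psi .
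\end{equation}

The underlying one-particle Hamiltonian on $\ell^2(\Z)$ is
\[
H(t)=H_0+v(t)|\delta_0\rangle\langle\delta_0|,\qquad (H_0\phi)(x)=\tfrac12\big(\phi(x+1)+\phi(x-1)\big).
\]
We identify an even sequence $\phi(x)$ with the function $\phi(\xi)=\sum_x\phi(x)\cos qx$ of $\xi=\cos q$. This identification is unitary onto $L^2_\xi:=L^2\big([-1,1],d\xi/\pi\sqrt{1-\xi^2}\big)$. It turns $\delta_0$ into $1$ and $H_0$ into multiplication by $\xi$. The limit in \eqref{asy} is understood in the norm of $L^2_\xi$.

A solution of $i\dot b=H(t)b$ is called a \emph{trapped mode} if it contains no incoming free wave:
\[
e^{itH_0}b(t)\to0\quad\text{weakly in }\ell^2(\Z)\text{ as }t\to-\infty .
\]
Odd sequences evolve freely, so trapped modes are even. Eigenfunctions and Floquet bound states are examples, but the definition also allows states that spread slowly to infinity. Our main result is the following.

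\begin{theorem}\label{main}
Let $v\in L^1_{\rm loc}(\R)$ be real.
\begin{enumerate}
\item[(i)] The space of trapped modes has dimension at most one. Let $b$ be a unit vector of this space, or $b=0$ if the space is trivial.
\item[(ii)] Equation \eqref{asy} has a solution $\psi_\infty\in C(\R;L^2_\xi)$ such that, for every $t$, as $t_0\to-\infty$,
\begin{equation}\label{conv}
\psi_{t_0}(\xi,t)=\psi_\infty(\xi,t)+\langle\delta_0,b(t)\rangle\,e^{i\xi(t-t_0)}\,\overline{b(\xi,t_0)}+o(1)\qquad\text{in }L^2_\xi .
\end{equation}
Moreover, for every $x\in\Z$ there is a constant $C_x$, independent of $v$, such that
\begin{equation}\label{quarter}
|\psi_{t_0}(x,t)-\psi_\infty(x,t)|\le C_x(t-t_0)^{-1/4}.
\end{equation}
\item[(iii)] If $v(t)=V(\omega t)$ with $V\in C(\mathbb T^d)$ and $\omega\in\R^d$, then each $\psi_\infty(x,t)$ is a continuous function of $\omega t\in\mathbb T^d$. If $v$ is real analytic, so is $\psi_\infty:\R\to L^2_\xi$.
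\item[(iv)] The exponent $1/4$ in the uniform bound \eqref{quarter} cannot be increased, even among fields with $0\le v\le2$.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Corsi and Genovese \cite[Theorem 1.1]{CG2}, and extends their paper \cite{CG1}. They take $v=hV(\omega t)$ with $V$ periodic and analytic, $2/\omega\notin\N$ and $h$ small. They construct a periodic solution of \eqref{asy} by resummation, and state convergence at the rate $(t-t_0)^{-1/2}$. Theorem \ref{main} needs none of these hypotheses, and by (iv) the weaker exponent is unavoidable in this generality.

The bound in (i) is attained by every constant $v\ne0$, since $H$ then has an eigenvalue. In that case the second term of \eqref{conv} oscillates forever. Hence convergence in the variable $\xi$, as stated in \cite[Proposition 1.2]{CG2}, does not hold for all the fields admitted there. The next result gives conditions under which it holds, uniformly in $\xi$. For a Bohr almost periodic function we write $v_\nu=\lim_{T\to\infty} T^{-1}\int_0^Tv(t)e^{i\nu t}dt$.

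\begin{theorem}\label{rate}
Let $V$ be real, almost periodic and not constant, and let $v=hV$ with $h>0$. There is $h_0(V)>0$ for which the following holds. Assume one of these conditions:
\begin{enumerate}
\item[(a)] $\sup\{|\nu|:V_\nu\neq0\}<1$, with $h$ arbitrary;
\item[(b)] $|V_\nu|\ne|V_{2-\nu}|$ for some $\nu\in(0,2)$, and $h<h_0$;
\item[(c)] $V$ has period $2\pi/\omega$ with $2/\omega\notin\N$, $h<h_0$, and either $V_0=0$ or $b=0$.
\end{enumerate}
Then $b=0$ and
\begin{equation}\label{half}
\sup_{\xi\in[-1,1]}|\psi_{t_0}(\xi,t)-\psi_\infty(\xi,t)|\le C(t-t_0)^{-1/2}\qquad\text{for all }t>t_0 .
\end{equation}
\end{theorem}

Cases (a) and (b) allow any number of frequencies. Case (c) shows that in the regime of \cite{CG2} the trapped mode is the only obstruction to \eqref{half}. Our $h_0$ is not explicit, and when $b\neq0$ we prove no rate beyond \eqref{quarter}.

For periodic potentials, Floquet theory identifies the non-scattering states with Floquet bound states \cite{Yaj,How}. Korotyaev \cite{K} estimates their number on lattices, with bounds that depend on the size and frequency of the potential. For a periodically driven point interaction on the line, Costin, Costin, Lebowitz and Rokhlenko \cite{CCLR} proved ionisation at all amplitudes under a genericity condition. Without periodicity, Yafaev \cite{Yaf} showed that wave operators can be incomplete even for interactions that fade away. For general time dependence in one dimension, Stewart and Soffer \cite{SS} decompose solutions into a free wave and a weakly localised part. None of these works counts the non-scattering states of a general field.

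The main difficulty is (i), because there is neither a conserved energy nor a Floquet operator. If there were two trapped modes, then at each time $t$ some combination of them would vanish at the impurity. To such a zero we attach a non-negative quantity $L$, using a positive commutator in the time variable, in the spirit of the Putnam--Kato inequalities \cite{P}. The field drops out of this computation. We then show that $L$ is at most of order $1/|t|$ on average, while $|t|L\to\infty$. The upper bound is delicate because the commutator degenerates on the band $[-1,1]$. It rests on a cancellation between different times.

Section \ref{setup} reduces the problem to an equation at the impurity. Section \ref{proof} proves Theorem \ref{main}, assuming the two bounds on $L$. These are established in Sections \ref{upper} and \ref{lower}. The Appendix contains the proof of Theorem \ref{rate}.

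\section{Set-up}\label{setup}

Scalar products are antilinear in the first argument. Let $U(t,s)$ be the unitary propagator of $H(t)$, and put
\[
G(t,s):=\langle\delta_0,U(t,s)\delta_0\rangle,\qquad \Omega_{t_0}(t):=U(t,t_0)e^{i(t-t_0)H_0}.
\]

\begin{lemma}\label{wave}
The strong limit $\Omega(t)=\lim_{t_0\to-\infty}\Omega_{t_0}(t)$ exists, and
\[
\|(\Omega(t)-\Omega_{t_0}(t))\delta_y\|\le C_y(t-t_0)^{-1/4}
\]
with $C_y$ independent of $v$.
\end{lemma}

\begin{proof}
We use Cook's method with a cutoff. Let $\phi_T=e^{iTH_0}\delta_y$, so that $\phi_T(x)=i^{x-y}J_{x-y}(T)$. Recall that $|J_n(T)|\le CT^{-1/2}$ for $|n|\le T/2$, and that $J_{n+1}+J_{n-1}=2nJ_n/T$. Thus for large $T$ and $|x|\le2\sqrt T$,
\[
|\phi_T(x)|\le CT^{-1/2},\qquad|\phi_T(x+1)-\phi_T(x-1)|\le CT^{-1}.
\]
Let $j_T(x)=j(x/\sqrt T)$, where $j$ is smooth, $j(0)=0$ and $j=1$ outside $(-1,1)$. Since $j_T(0)=0$,
\[
\partial_T\big(U(t,t-T)j_T\phi_T\big)=U(t,t-T)\big(\partial_Tj_T-i[H_0,j_T]\big)\phi_T .
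\]
The first and second differences of $j_T$ are $O(T^{-1/2})$ and $O(T^{-1})$. So the vector to which $U$ is applied on the right has $O(\sqrt T)$ non-zero entries of size $O(T^{-3/2})$, and its norm is $O(T^{-5/4})$. Integrate in $T$ and use $\|(1-j_T)\phi_T\|=O(T^{-1/4})$. Strong convergence follows by density.
\end{proof}

The operator $\Omega(t)$ is an isometry, and $\Omega(t)=U(t,0)\Omega(0)e^{itH_0}$. A solution $b$ is trapped exactly when $b(t)$ is orthogonal to the range of $\Omega(t)$.

A hat will denote the Fourier transform in time, $\hat u(E)=\int e^{iEt}u(t)\,dt$. Set
\[
\lambda(E):=\sign(E)\sqrt{(E^2-1)_+},\qquad\gamma(E):=\sqrt{(1-E^2)_+},\qquad\|F\|_\gamma^2:=\int_{-1}^1\gamma|F|^2\,dE .
\]
For a distribution $F$, this norm refers to its restriction to $(-1,1)$. The operator
\[
Zu(t):=-i\int_0^\infty\frac{J_1(\tau)}{\tau}\,u(t-\tau)\,d\tau
\]
has Fourier multiplier $z(E)=E-\lambda(E)-i\gamma(E)$. We write $Z=A-i\Gamma$, where $A$ and $\Gamma$ have multipliers $E-\lambda$ and $\gamma$. The kernel of $\Gamma$ is $J_1(\tau)/2\tau$. All three kernels are $O((1+|\tau|)^{-3/2})$. Therefore, if $0\le\chi\le1$ and $|\chi'|\le C/R$ with $R\geq 1$,
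\begin{equation}\label{comm}
\|[B,\chi]u\|_\infty\le CR^{-1/2}\|u\|_\infty,\qquad B=Z,A,\Gamma .
\end{equation}
Finally, put $\LL_v:=i\partial_t-Z-v$.

\begin{lemma}\label{trace}
Let $b$ be a trapped mode and $u(t)=\langle\delta_0,b(t)\rangle$. Then $\LL_vu=0$ and, for every $t$,
\begin{gather}
\|b\|^2=|u(t)|^2+\frac1\pi\big\|\widehat{u\one_{(-\infty,t)}}\big\|_\gamma^2,\label{mass}\\
\|\hat u\|_\gamma^2\le\pi\|b\|^2,\qquad\Gamma u(t)=\frac1{2\pi}\int_{-1}^1e^{-iEt}\gamma(E)\hat u(E)\,dE .\label{rad}
\end{gather}
In particular $\Gamma u\in L^2(\R)$.
\end{lemma}

\begin{proof}
Let $H_+$ and $b_+$ be the restrictions of $H_0$ and $b$ to $x\ge1$. We use the spectral representation of $H_+$ on $L^2([-1,1],\frac2\pi\gamma\,dE)$, in which $\delta_1=1$. In particular $\langle\delta_1,e^{-itH_+}\delta_1\rangle=2J_1(t)/t$.

If $\phi\in C_c^\infty(-1,1)$ in this representation, then $(H_0-H_+)e^{-itH_+}\phi=\frac12\langle\delta_1,e^{-itH_+}\phi\rangle\delta_0$ decays rapidly. So $e^{itH_0}e^{-itH_+}$ converges strongly as $t\to-\infty$. Since $b$ is trapped, $\zeta(t):=e^{itH_+}b_+(t)$ tends weakly to zero in this limit. From $i\dot b_+=H_+b_+ +\frac12u\delta_1$ we obtain the weakly convergent integral
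\[
\zeta(t)=-\frac i2\int_{-\infty}^tu(s)e^{isH_+}\delta_1\,ds .
\]
Pairing with $e^{itH_+}\delta_1$ gives $\langle\delta_1,b\rangle=Zu$. As $b$ is even, $\LL_vu=0$.

In the spectral representation $\zeta(t)=-\frac i2\widehat{u\one_{(-\infty,t)}}$. Since $\|b\|^2=|u|^2+2\|\zeta\|^2$, we get \eqref{mass}. As $t\to+\infty$, the bounded family $\zeta(t)$ converges to $-\frac i2\hat u$ as distributions on $(-1,1)$, hence weakly. This gives the inequality in \eqref{rad}. The identity follows by pairing the limit with $e^{itH_+}\delta_1$.
\end{proof}

We call $y$ a \emph{band wave} if $y(t)=\frac1{2\pi}\int_{-1}^1e^{-iEt}\hat y(E)\,dE$ with $\|\hat y\|_\gamma<\infty$. Such a $\hat y$ is integrable, because $1/\gamma$ is.

The next lemma is the commutator estimate.

\begin{lemma}\label{virial}
Let $u$ be bounded and locally absolutely continuous, with $\LL_vu=0$ and $\Gamma u\in L^2$. Suppose that $u(t+\tau)=O(\tau)$ as $\tau\to0$, for some $t$. Put $f(\tau)=u(t+\tau)/\tau$ and $p=\hat f\in L^2$. Then
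\[
L(u,t):=\int_{|E|>1}\lambda'(E)|p(E)|^2\,dE\le-4\pi\Re\int\overline{f(\tau)}\,\Gamma u(t+\tau)\,d\tau .
\]
\end{lemma}

\begin{proof}
Take $t=0$. As $v$ is real,
\[
(|u|^2)'=2\Im(\bar u\,Au)-2\Re(\bar u\,\Gamma u).
\]
Let $\chi(\tau)=\chi_0(\tau/R)$, where $\chi_0\in C_c^\infty$, $0\le\chi_0\le1$ and $\chi_0=1$ near $0$. Put $p_R=\widehat{\chi f}$. Multiply the identity by $\chi^2/\tau$ and integrate. The left side becomes $\|\chi f\|_2^2+O(1/R)$. By \eqref{comm} and $\|\chi f\|_1=O(\log R)$, the first term on the right becomes, up to $o(1)$ as $R\to\infty$,
\[
2\Im\langle\chi f,A(\tau\chi f)\rangle=-\frac1\pi\int(E-\lambda)\Re(\bar p_Rp_R')\,dE=\frac1{2\pi}\int(1-\lambda')|p_R|^2\,dE .
\]
Hence $\frac1{2\pi}\int\lambda'|p_R|^2=-2\Re\int\chi^2\bar f\,\Gamma u+o(1)$. Since $\lambda'\ge0$ and $p_R\to p$ in $L^2$, Fatou's lemma concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

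\begin{proof}[Step 1: there is at most one trapped mode]
Suppose that $\TT$ is a two-dimensional space of trapped modes. The functions $u=\langle\delta_0,b\rangle$, $b\in\TT$, are differentiable outside a common null set. After a translation of time, they are differentiable at all the points
\[
s_j:=-j\pi/2,\qquad j\ge0 .
\]
Being trapped depends only on the past, so we may redefine $v$ to be zero for $t>0$. The functions $u$ still satisfy $u(s_j+\tau)-u(s_j)=O(\tau)$. For $t\ge0$ the evolution is now free, so that
\begin{equation}\label{free}
u=u^\circ\ \text{ on }[0,\infty),\quad\text{where $u^\circ$ is a band wave depending linearly on }b\in\TT .
\end{equation}
Indeed $\gamma\widehat{u^\circ}/2$ is the element $b(0)$ of $L^2_\xi$.

For each $j$ choose a unit vector $b_j\in\TT$ such that $u_j=\langle\delta_0,b_j\rangle$ vanishes at $s_j$. Put $L_j:=L(u_j,s_j)$. In Sections \ref{upper} and \ref{lower} we prove the following two results in this setting.

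\begin{prop}\label{P1}
There is $C$ such that $\sum_{k=0}^{K-1}\min(L_{2k},L_{2k+1})\le C\log K$ whenever $K\geq 2$ is a power of two.
\end{prop}

\begin{prop}\label{P2}
One has $jL_j\to\infty$ as $j\to\infty$.
\end{prop}

These statements are incompatible, which proves (i).
\end{proof}

\begin{proof}[Step 2: the asymptotic solution]
Let $B(t)$ be either $\Omega_{t_0}(t)$ or $\Omega(t)$. Duhamel's formula gives
\[
B(t)+i\int_{t_0}^tv(s)\,e^{-i(t-s)H_0}|\delta_0\rangle\langle\delta_0|B(s)e^{i(t-s)H_0}\,ds=\Omega_{t_0}(t)^*B(t).
\]
Apply $\langle\delta_0|$ on the left and use $\langle\delta_0,e^{-i\tau H_0}\delta_0\rangle=J_0(\tau)$. We find that the even sequence $\psi(t)=\overline{B(t)^*\delta_0}$ satisfies
\[
(1+iW_{t_0})\psi(t)=\overline{B(t)^*\Omega_{t_0}(t)\delta_0}.
\]
For $B=\Omega_{t_0}$ the right side is the function $1$. For $B=\Omega$ it tends to $1$ in norm. Hence
\begin{equation}\label{psi}
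\psi_{t_0}(t)=\overline{\Omega_{t_0}(t)^*\delta_0},\qquad\text{and}\qquad\psi_\infty(t):=\overline{\Omega(t)^*\delta_0}\ \text{ solves \eqref{asy}} .
\end{equation}
Since $\psi_{t_0}(x,t)=\langle\delta_0,\Omega_{t_0}(t)\delta_x\rangle$, Lemma \ref{wave} gives \eqref{quarter}. By Step 1,
\begin{equation}\label{compl}
1=\Omega(t)\Omega(t)^*+|b(t)\rangle\langle b(t)| .
\end{equation}
Insert this before $\delta_0$ in the first formula of \eqref{psi}. As $\Omega_{t_0}(t)^*\Omega(t)\to1$ strongly, \eqref{conv} follows. For later use we note that differentiation of \eqref{psi} in $t_0$ yields
\begin{equation}\label{green}
\psi_{t_0}(\xi,t)=1-i\int_{t_0}^tG(t,s)v(s)e^{i\xi(t-s)}\,ds .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Step 3: synchronisation]
The formula $\Omega(t)=U(t,0)\Omega(0)e^{itH_0}$ shows that $\psi_\infty$ is continuous, and analytic if $v$ is. Now consider the fields $V(\theta+\omega s)$, $\theta\in\mathbb T^d$. By Duhamel's formula, $\Omega_{-T}(0)$ is norm continuous in $\theta$. The convergence in Lemma \ref{wave} is uniform in the field, so $\Omega(0)$ is strongly continuous in $\theta$. Its value at $\theta=\omega t$ is the operator $\Omega(t)$ of the original field. This proves (iii).
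\end{proof}

\begin{proof}[Step 4: optimality of the exponent]
Let $H^\alpha$ be the Hamiltonian with constant field $\sinh\alpha$, $0<\alpha\le1$. It has the eigenvalue $\cosh\alpha$, with unit eigenvector $e_\alpha(x)=\sqrt{\tanh\alpha}\,e^{-\alpha|x|}$, and $\|\partial_\alpha e_\alpha\|\le C/\alpha$. The rest of its spectrum is $[-1,1]$. There the spectral measure of $\delta_0$ has density $\gamma/\pi(\gamma^2+\sinh^2\alpha)\le 1/\alpha$.

We first connect $\delta_0$ to a weakly bound state by random waiting times, a device taken from \cite{BKS}. For a large integer $n$ let
\[
\alpha_j=e^{-j/n}\quad(0\le j\le n^2),\qquad\alpha=e^{-n},\qquad T=n^5\alpha^{-2}.
\]
Then $\langle e_{\alpha_j},e_{\alpha_{j+1}}\rangle\ge1-C/n^2$. The average of $e^{-i\tau(H^{\alpha_j}-\cosh\alpha_j)}$ over $\tau\in[0,T/n^2]$ differs from $|e_{\alpha_j}\rangle\langle e_{\alpha_j}|$ by at most $4/n^3$. Averaging over independent times, we see that some $\tau_j\in[0,T/n^2]$ satisfy
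\[
\Big|\Big\langle\delta_0,\prod_{j=0}^{n^2-1}e^{-i\tau_jH^{\alpha_j}}e_\alpha\Big\rangle\Big|\ge c,
\]
with $c>0$ independent of $n$. Going backwards from time $0$, let $v=\sinh\alpha_j$ on consecutive intervals of length $\tau_j$. At all earlier times let $v=\sinh\alpha$. Then for $s\le-T$ we have $G(0,s)=\langle\phi,e^{isH^\alpha}\delta_0\rangle$, where $\|\phi\|=1$ and $|\langle\phi,e_\alpha\rangle|\ge c$.

Let $\Delta(s)=\langle\delta_0,\psi_s(0)-\psi_\infty(0)\rangle$. By \eqref{green}, $\Delta'(s)=iG(0,s)v(s)J_0(s)$. Take $\varphi\in C_c^\infty(-2,-1)$ with $\int\varphi=1$, and let $m(s)=\varphi(s/T)|s|^{1/2}e^{-is(\cosh\alpha-1)}$. For $s<0$ we have $|s|^{1/2}J_0(s)=\sum_\pm c_\pm e^{\mp is}+O(1/|s|)$, with $c_\pm\ne0$. Therefore
\[
\int\Delta' m\,ds=i\sinh\alpha\,\Big(T\sum_\pm c_\pm\big\langle\phi,\hat\varphi\big(T(H^\alpha-\cosh\alpha+1\mp1)\big)\delta_0\big\rangle+O(1)\Big).
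\]
Inside the bracket the eigenvalue contributes at least $c'T\alpha^{1/2}$ in modulus. The band contributes at most $CT(T\alpha)^{-1/2}=Cn^{-5/2}T\alpha^{1/2}$. So $|\int\Delta'm|\ge c''T\alpha^{3/2}\ge c''T^{1/4}$.

If \eqref{quarter} held with exponent $\beta$, integration by parts would give $|\int\Delta'm|\le Cn^5T^{1/2-\beta}$. Since $T\ge e^{2n}$, this forces $\beta\le1/4$.
\end{proof}

\begin{rmk}
Suppose that at time $t_0$ the fermions are in the quasi-free state with covariance $\varrho(H_0)$, for instance a thermal state. At time $t$ the covariance is $\Omega_{t_0}(t)\varrho(H_0)\Omega_{t_0}(t)^*$. By \eqref{compl} it equals
\[
\Omega(t)\varrho(H_0)\Omega(t)^*+\langle b(t_0),\varrho(H_0)b(t_0)\rangle\big(1-\Omega(t)\Omega(t)^*\big)+o(1)
\]
in the weak operator topology. For a quasi-periodic field, $\Omega(t)$ depends only on the phase $\omega t$. Thus the state synchronises with the field, and remembers $t_0$ through at most one number.
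\end{rmk}

\section{Proof of Proposition \ref{P1}}\label{upper}

Write $K=2^{n_*}$. Constants do not depend on $K$. Let $p_j$ be the function that Lemma \ref{virial} associates with $(u_j,s_j)$. Then $p_j'=ie^{-iEs_j}\hat u_j$ as distributions, so on $(-1,1)$
\[
p_j=\pi c_j+iP_j,\qquad P_j(E):=\int_0^Ee^{-iE's_j}\hat u_j(E')\,dE',
\]
for a constant $c_j$. Multiplying $b_j$ by a phase, we may assume $c_j\ge0$. Lemma \ref{virial}, Plancherel's theorem and \eqref{rad} give
\begin{equation}\label{basic}
L_j\le-4\pi^2c_j\Re\Gamma u_j(s_j)+2|Q_j|,\qquad Q_j:=\int_{-1}^1\gamma\,\overline{P_j}\,P_j'\,dE .
\end{equation}
We begin with the quadratic terms. Put $R_j:=\int_{-1}^1\gamma^{-1}|P_j|^2dE$.

\begin{lemma}\label{quad}
One has $\sum_{j<2K}(R_j+|Q_j|)\le C\log K$.
\end{lemma}

\begin{proof}
The coordinates of $b_j$ in a fixed orthonormal basis of $\TT$ are bounded by $1$. So we may replace each occurrence of $\hat u_j$ by a function of finite norm $\|\cdot\|_\gamma$ that does not depend on $j$.

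Bessel's inequality then gives $\sum_j|P_j(E)|^2\le4\big|\int_0^E|\hat u|^2\big|$. Since $\int_{|E'|}^1\gamma^{-1}dE\le\frac\pi2\gamma(E')$, we get $\sum_jR_j\le C$.

The parts $E>0$ and $E<0$ of $Q_j$ are treated alike. With $y=\frac12\log\gamma$, the first has the form
\[
\iint_{0<E'<E<1}e^{-i(E-E')s_j}\,e^{-|y(E)-y(E')|}\,a_1(E)\overline{a_2(E')}\,dE\,dE',\qquad a_1,a_2\in L^2(0,1).
\]
We have $e^{-|y|}=\int e^{i\eta y}\frac{d\eta}{\pi(1+\eta^2)}$, and the phases $e^{i\eta y(E)}$ can be absorbed into $a_1,a_2$. So we may omit the second exponential. What remains is $(r*\Pi)(s_j)$, where $\hat r=\one_{[0,1]}$ and
\[
\Pi(s)=\int e^{-iEs}a_1(E)\,dE\;\overline{\int e^{-iE's}a_2(E')\,dE'} .
\]
Now $\|\Pi\|_1\le2\pi\|a_1\|_2\|a_2\|_2$. Also $|r(s)|\le C/(1+|s|)$, so that $\sup_s\sum_{j<2K}|r(s_j-s)|\le C\log K$.
\end{proof}

Let $w=1/\gamma$ on $(-1,1)$ and $w=\lambda'$ elsewhere. For both signs, $w(E)\ge(2|E\mp1|)^{-1/2}$. Put
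\[
q_j:=p_j-\pi c_j\one_{[-1,1]},\qquad\mathcal E_j:=\int_\R w|q_j|^2\,dE\ge L_j .
\]
Since $\mathcal E_j=L_j+R_j$, \eqref{basic} and Lemma \ref{quad} give
\begin{equation}\label{basic2}
\mathcal E_j\le-4\pi^2c_j\Re\Gamma u_j(s_j)+\varepsilon_j,\qquad\varepsilon_j\geq0,\qquad\sum_{j<2K}\varepsilon_j\le C\log K .
\end{equation}
If $c_j=0$, we replace it by a small positive number and redefine $q_j$ and $\mathcal E_j$ accordingly. For a small enough choice, \eqref{basic2} persists with $\varepsilon_j+2^{-j}$ in place of $\varepsilon_j$. Thus we assume $c_j>0$ for all $j$. By the definition of $q_j$,
\begin{equation}\label{sine}
u_j(s_j+\tau)=c_j\sin\tau+\tau\check q_j(\tau),
\end{equation}
where $\check q_j$ is the inverse Fourier transform of $q_j$.

It remains to control the linear term in \eqref{basic2}. We do so by pairing the times $s_{2k}$ and $s_{2k+1}$ with suitable weights. Identify $\TT$ with $\mathbb C^2$ through an orthonormal basis, and give matrices the Hilbert--Schmidt norm. Let $N_k$ be the $2\times2$ matrix with columns $(-1)^kb_j/c_j$, $j=2k,2k+1$. For these $j$ put
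\[
\theta_j:=\frac{1}{c_j^2\|N_k\|^2},\qquad\Phi_k:=\frac{N_k}{\|N_k\|^2},\qquad\text{and let}\qquad X:=\sum_{j<2K}\theta_j\mathcal E_j<\infty .
\]
Then $\theta_{2k}+\theta_{2k+1}=1$, and the columns of $\Phi_k$ are $(-1)^k\theta_jc_jb_j$. It suffices to prove $X\le C\log K$. The key point is that $X$ controls the oscillation of $\Phi_k$ in $k$. This rests on an elementary fact.

\begin{lemma}\label{matrix}
For all $2\times2$ matrices $M$ and $N,N'\ne0$,
\[
\Big\|\frac N{\|N\|^2}-\frac{N'}{\|N'\|^2}\Big\|\le4\Big(\frac{\|MN-1\|}{\|N\|}+\frac{\|MN'-1\|}{\|N'\|}\Big).
\]
\end{lemma}

\begin{proof}
We may assume $S:=\|MN-1\|\le S':=\|MN'-1\|$. If $S\ge1/2$, use the triangle inequality. If $S<1/2$, the square matrix $M$ is invertible and $\|M^{-1}\|=\|N(MN)^{-1}\|\le2\|N\|$. Hence $\|N-N'\|\le4\|N\|S'$. The left side of the claim equals $\|N-N'\|/(\|N\|\|N'\|)$, so the claim follows.
\end{proof}

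For sequences indexed by $0\le k<K$, let $\EE_n$ be the orthogonal projection in $\ell^2$ that averages over the blocks $[m2^n,(m+1)2^n)$.

\begin{lemma}\label{osc}
One has $\displaystyle\sum_{n=1}^{n_*}2^{-n/2}\|\Phi-\EE_n\Phi\|_{\ell^2}^2+K^{-1/2}\|\Phi\|_{\ell^2}^2\le C(1+X)$.
\end{lemma}

\begin{proof}
Put $\mu_n(e)=\min(2^n,1/|e|)$ and
\[
\sigma_{j,n}:=\sum_\pm\int|q_j(E)|\,\mu_n(E\mp1)\,dE,\qquad d_{k,n}^2:=\theta_{2k}\sigma_{2k,n}^2+\theta_{2k+1}\sigma_{2k+1,n}^2 .
\]
We have $\int\mu_n(e)|e|^{-1/4}de\le C2^{n/4}$ and $\sum_{n\ge0}2^{-n/4}\mu_n(e)|e|^{1/4}\le C|e|^{-1/2}$. By Cauchy--Schwarz, $\sum_n2^{-n/2}\sigma_{j,n}^2\le C\mathcal E_j$. Therefore
\begin{equation}\label{dsum}
\sum_{n\ge0}2^{-n/2}\sum_{k<K}d_{k,n}^2\le CX .
\end{equation}

For an interval $I$ of length $2^n\pi$ define $M_I:\TT\to\mathbb C^2$ by
\[
M_Ib:=\frac2{|I|}\int_Iu(s)\binom{\sin s}{\cos s}\,ds .
\]
Suppose that $s_{2k}$ and $s_{2k+1}$ lie within distance $|I|$ of $I$. We have $\sin(s-s_{2k})=(-1)^k\sin s$ and $\sin(s-s_{2k+1})=(-1)^k\cos s$. So the first term of \eqref{sine} contributes the identity matrix to $M_IN_k$. The Fourier transform of $|I|^{-1}(s-s_j)\one_I(s)$ is bounded by $C\mu_n$. So the second term contributes at most $C\sigma_{j,n}$ to $M_Ib_j$. It follows that
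\begin{equation}\label{inv}
\|M_IN_k-1\|\le Cd_{k,n}\|N_k\| .
\end{equation}

Let $k,k'$ lie in the same block $[m2^n,(m+1)2^n)$, and take $I=[-(m+1)2^n\pi,-m2^n\pi]$. Lemma \ref{matrix} and \eqref{inv} give $\|\Phi_k-\Phi_{k'}\|\le C(d_{k,n}+d_{k',n})$. Hence $\|\Phi-\EE_n\Phi\|_{\ell^2}^2\le C\sum_kd_{k,n}^2$, and \eqref{dsum} bounds the first term of the claim.

For the second term take $I=[0,K\pi]$. By \eqref{free} and Cauchy--Schwarz,
\[
\|M_I\|^2\le C\int_{-1}^1\frac{dE}{\gamma(E)\,(1+K(1-|E|))^2}\le CK^{-1/2}.
\]
Now \eqref{inv} implies $\|\Phi_k\|=\|N_k\|^{-1}\le C(K^{-1/4}+d_{k,n_*})$. Square, sum over $k<K$ and use \eqref{dsum}.
\end{proof}

The function $\Gamma u$ satisfies the dual estimate.

\begin{lemma}\label{dual}
Fix $b\in\TT$ and $l\in\{0,1\}$, and let $\rho_k=(-1)^k\Gamma u(s_{2k+l})$. Then $\sum_{n=0}^{n_*}2^{n/2}\|\EE_n\rho\|_{\ell^2}^2\le C$.
\end{lemma}

\begin{proof}
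The substitution $y=E-\sign E$ in \eqref{rad} gives
\[
\rho_k=\int_{-1}^1e^{i\pi ky}\beta(y)\,dy,\qquad\int_{-1}^1|y|^{-1/2}|\beta|^2\,dy\le C\|\hat u\|_\gamma^2 .
\]
The average of $\rho$ over the $m$-th block is $\int e^{i\pi m2^ny}D_n(y)\beta(y)\,dy$, where $|D_n(y)|\le\min(1,2^{-n}/|y|)$. Split the integral into the intervals $I_a=[a2^{-n},(a+1)2^{-n})$, $a\in\Z$, and apply Bessel's inequality in $m$ on each. This gives
\[
\|\EE_n\rho\|_{\ell^2}\le C\sum_a\frac{\|\beta\|_{L^2(I_a)}}{1+|a|}\le C\Big(\int(1+2^n|y|)^{-3/4}|\beta|^2\,dy\Big)^{1/2}.
\]
Finally, $\sum_{n\ge0}2^{n/2}(1+2^n|y|)^{-3/4}\le C|y|^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
The expression $\sum_{j<2K}\theta_jc_j\Gamma u_j(s_j)$ is a sum of four terms $\sum_k\phi_k\rho_k$. In each of them, $\phi_k$ is a fixed entry of $\Phi_k$ and $\rho$ is as in Lemma \ref{dual}. We have
\[
\Big|\sum_k\phi_k\rho_k\Big|\le\sum_{n=1}^{n_*}\|(\EE_{n-1}-\EE_n)\phi\|\,\|\EE_{n-1}\rho\|+\|\phi\|\,\|\EE_{n_*}\rho\|,
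\]
and $\|(\EE_{n-1}-\EE_n)\phi\|\le\|\phi-\EE_n\phi\|$. By Cauchy--Schwarz and Lemmas \ref{osc} and \ref{dual}, the right side is at most $C\sqrt{1+X}$. Multiplying \eqref{basic2} by $\theta_j$ and summing, we get $X\le C\sqrt{1+X}+C\log K$. Hence $X\le C\log K$.
\end{proof}

\section{Proof of Proposition \ref{P2}}\label{lower}

We need two facts about band waves. By linearity, both hold uniformly on bounded subsets of any finite-dimensional space of band waves.

\begin{lemma}\label{band}
Let $y$ be a band wave and $\varphi\in C_c^\infty(\R)$. As $T\to\infty$,
\begin{gather}
T^{1/4}\int e^{\pm iT\sigma}\varphi(\sigma)\,y(T(\sigma-1))\,d\sigma\to0,\label{b1}\\
\big\|\widehat{y\one_{(T,\infty)}}\big\|_\gamma+\big\|\widehat{y\one_{(-\infty,-T)}}\big\|_\gamma\to0 .\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
Both claims are clear when $\hat y\in C_c^\infty(-1,1)$. So it suffices to bound both quantities by $C\|\hat y\|_\gamma$, uniformly in $T\geq 1$. For \eqref{b1} this follows from $T^{1/2}\int_{-1}^1\gamma^{-1}|\hat\varphi(T(\pm1-E))|^2dE\le C$. For \eqref{b2} it follows from the boundedness of the finite Hilbert transform in the norm $\|\cdot\|_\gamma$. That transform is in fact a contraction: in terms of Chebyshev polynomials, it maps the orthogonal basis $T_n/\gamma$ to $U_{n-1}$, with $U_{-1}=0$.
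\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Suppose that $jL_j$ is bounded along a subsequence. We work along it, write $T=|s_j|$ and drop the index $j$. We shall rescale $u$ near the two band edges, show that the limit vanishes, and deduce that $b$ has no mass.

Let $u^\flat$ be the band wave with $\widehat{u^\flat}=\hat u$ on $(-1,1)$, and let $u^\sharp=u-u^\flat$. The Fourier transform of $u(-T+\cdot)$ is $-ip'$. Split $p$ into its parts on $E<-1$, $|E|<1$ and $E>1$. The derivative of the middle part yields $u^\flat$ and two point masses at $\pm1$. Hence
\[
u^\sharp(-T+\tau)=\sum_\pm e^{\mp i\tau}\big(d_\pm+\tau f_\pm(\tau)\big),\qquad\hat f_\pm(e)=p(\pm1+e)\one_{\pm e>0},
\]
with constants $d_\pm$. Put $D_\pm=T^{1/4}d_\pm$ and $F_\pm(\sigma)=T^{5/4}f_\pm(T\sigma)$. Then
\begin{equation}\label{resc}
T^{1/4}u^\sharp(T(\sigma-1))=\sum_\pm e^{\mp iT\sigma}Y_\pm(\sigma),\qquad Y_\pm:=D_\pm+\sigma F_\pm .
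\end{equation}
Moreover $\int|e|^{-1/2}|\hat F_\pm|^2de\le\sqrt2\,TL$. So $\hat F_\pm$ is bounded in $\mathcal X_\pm:=L^2(\R_\pm,|e|^{-1/2}de)$.

Test \eqref{resc} against $e^{\pm iT\sigma}\varphi(\sigma)$, with $\varphi\in C_c^\infty(1,\infty)$. At positive times $u^\sharp=u^\circ-u^\flat$, so the left side tends to zero by \eqref{b1}. On the right, the cross term is
\[
D_\mp\hat\varphi(\pm2T)+\frac1{2\pi}\big(\widehat{\sigma\varphi}*\hat F_\mp\big)(\pm2T)=o(1)(1+|D_\mp|),
\]
because $\hat F_\mp$ is supported in $\R_\mp$. Hence $\int\varphi Y_\pm=o(1)(1+|D_\mp|)$. Choosing $\int\varphi=1$, we see that $D_\pm$ are bounded.

Pass to a subsequence along which $D_\pm\to D_\pm^*$ and $\hat F_\pm\to\hat F_\pm^*$ weakly in $\mathcal X_\pm$. The tempered distribution $Y_\pm^*=D_\pm^*+\sigma F_\pm^*$ has Fourier transform supported in a half-line. It is therefore the boundary value of a function holomorphic in a half-plane. As it vanishes on $(1,\infty)$, it is zero. Thus $i(\hat F_\pm^*)'=2\pi D_\pm^*\delta$, and $\hat F^*_\pm$ is constant on $\R_\pm$. The only constant in $\mathcal X_\pm$ is zero. We conclude that
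\begin{equation}\label{weak}
D_\pm\to0,\qquad\hat F_\pm\to0\ \text{ weakly in }\mathcal X_\pm .
\end{equation}

Now let $\chi(\sigma)$ equal $1$ on $[0,2]$, $3-\sigma$ on $[2,3]$, and $0$ elsewhere. Put $\chi_T(s)=\chi(1+s/T)$ and $\tilde\chi_T=T^{-1}\int_T^{2T}\one_{(a,\infty)}\,da$. Then $\one_{(-\infty,-T)}+\chi_T+\tilde\chi_T=1$, and by \eqref{free}
\[
u\one_{(-\infty,-T)}=u^\sharp+u^\flat\one_{(-\infty,-T)}+\tilde\chi_T(u^\flat-u^\circ)-\chi_Tu^\sharp .
\]
We take Fourier transforms and estimate them in the norm $\|\cdot\|_\gamma$. The left side has norm $\sqrt\pi$, by \eqref{mass} and $u(-T)=0$. On the right, the first term has norm zero, and the next two tend to zero by \eqref{b2}. For the last one, \eqref{resc} gives
\[
\big\|\widehat{\chi_Tu^\sharp}\big\|_\gamma^2\le C\sum_\pm\int_{\R_\mp}|e|^{1/2}\Big|D_\pm\hat\chi(e)+\frac1{2\pi}\big(\widehat{\sigma\chi}*\hat F_\pm\big)(e)\Big|^2de .
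\]
Here $|\hat\chi(e)|\le C(1+|e|)^{-1}$. Since $\sigma\chi$ is continuous, $|\widehat{\sigma\chi}(e)|\le C(1+|e|)^{-2}$. The convolution is therefore Hilbert--Schmidt from $\mathcal X_\pm$ to $L^2(\R_\mp,|e|^{1/2}de)$, because
\[
\int_0^\infty\!\!\int_0^\infty\frac{\sqrt{ee'}}{(1+e+e')^4}\,de\,de'<\infty .
\]
By \eqref{weak} the last term also tends to zero. This is a contradiction.
\end{proof}

\appendix
\section{Proof of Theorem \ref{rate}}

The hull of $v$, that is the uniform closure of its translates, is compact. We call a bounded Lipschitz function $u\not\equiv0$ \emph{silent} if $\Gamma u=0$ and $\LL_{\tilde v}u=0$ for some $\tilde v$ in the hull. A silent function satisfies $\tilde vu=(i\partial_t-Z)u$, whence
\begin{equation}\label{supp}
\supp\widehat{\tilde vu}\subset\supp\hat u\subset\R\setminus(-1,1).
\end{equation}
The theorem follows from the next two lemmas. The first uses the method of limit operators \cite{RRS} and a localisation argument of the kind found in \cite{ABK}. The idea of excluding bound states through the vanishing of their open channels, used in the second, appears in \cite{CCLR}.

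\begin{lemma}
If there is no silent function, then $b=0$ and \eqref{half} holds.
\end{lemma}

\begin{proof}
Write $\LL=\LL_v$. For all bounded Lipschitz $u$,
\begin{equation}\label{ap1}
\|u\|_\infty\le C(\|\LL u\|_\infty+\|\Gamma u\|_\infty).
\end{equation}
Otherwise there are $u_n$ and $t_n$ with $\|u_n\|_\infty=1$ and $|u_n(t_n)|\ge1/2$, for which $\LL u_n$ and $\Gamma u_n$ tend to zero uniformly. The functions $u_n(t_n+\cdot)$ are uniformly Lipschitz. The kernels of $Z$ and $\Gamma$ are integrable, so a subsequence converges locally uniformly to a silent function.

Next we remove the term $\Gamma u$. Let $\|u\|_*^2=\sum_{n\in\Z}\|u\|_{L^\infty[n,n+1]}^2$. For $R\in\N$ let $I_m=[mR,(m+1)R]$. Let $\chi_m$ be the trapezoidal function equal to $1$ on $I_m$ with support $I_{m-1}\cup I_m\cup I_{m+1}$. For $B=\LL,\Gamma$, and in either of the norms $\|\cdot\|_\infty$ and $\|\cdot\|_*$,
\begin{equation}\label{ap2}
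\|[B,\chi_m]u\|\le CR^{-1/2}\sum_{m'}(1+|m-m'|)^{-3/2}\|u\one_{I_{m'}}\| .
\end{equation}
Indeed, the derivative in $\LL$ contributes only $i\chi_m'u$. The integral part acting on $u\one_{I_{m'}}$ is dominated by a convolution. For $|m-m'|\le2$ its kernel is $C(1+|\tau|)^{-3/2}\min(1,|\tau|/R)$. Otherwise its kernel has $L^1$ norm at most $CR(R|m-m'|)^{-3/2}$.

Let $u$ have compact support. Apply \eqref{ap1} to $\chi_mu$ and take the $\ell^2$ norm in $m$. For a large fixed $R$ the commutators are absorbed by \eqref{ap2}, and we get $\|u\|_*\le C(\|\LL u\|_*+\|\Gamma u\|_*)$. Since $\Gamma u$ is band-limited and $\gamma^2\le\gamma$,
\[
\|\Gamma u\|_*^2\le C\|\Gamma u\|_2^2\le C\langle u,\Gamma u\rangle=C\Im\langle u,\LL u\rangle\le C\|u\|_*\|\LL u\|_* .
\]
Hence $\|u\|_*\le C\|\LL u\|_*$. For a general bounded Lipschitz $u$, apply this to $\chi_mu$ with a new $R$. By \eqref{ap2}, $S=\sup_m\|u\one_{I_m}\|_*$ satisfies $S\le CR^{1/2}\|\LL u\|_\infty+CR^{-1/2}S$. Taking $R$ large, we obtain
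\begin{equation}\label{ap3}
\|u\|_\infty\le C\|\LL u\|_\infty .
\end{equation}
Together with Lemma \ref{trace}, this gives $b=0$.

Now let $\rho$ have compact support in $(-\infty,t_0]$, with $|\rho|\le1$. Put $u(t)=-i\int_{-\infty}^tG(t,s)\rho(s)\,ds$. This is the value at the origin of the solution of $i\dot\Psi=H(t)\Psi+\rho\delta_0$ that vanishes in the far past. It is bounded and Lipschitz, and $\LL u=\rho$ by the computation in Lemma \ref{trace}. So $\|u\|_\infty\le C$ by \eqref{ap3}.

Fix $t\ge t_0+1$, and let $\chi$ vanish before $t_0$, equal $1$ after $t$, and be linear in between. Then $\LL(\chi u)=[\LL,\chi]u$, so \eqref{ap3} and \eqref{comm} give $|u(t)|\le C(t-t_0)^{-1/2}$. For $0<t-t_0<1$ this bound follows from $\|u\|_\infty\le C$. Taking the supremum over $\rho$, we get
\[
\int_{-\infty}^{t_0}|G(t,s)|\,ds\le C(t-t_0)^{-1/2}.
\]
Now \eqref{half} follows from \eqref{green}.
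\end{proof}

\begin{lemma}
In each of the cases (a), (b), (c) there is no silent function.
\end{lemma}

\begin{proof}
(a) Let $u$ be silent. The support of $\hat{\tilde v}$ has convex hull $[-\nu_*,\nu_*]$, with $0<\nu_*<1$. Write $\hat u=\hat u_++\hat u_-$, with supports in $\{\pm E\ge1\}$. By symmetry assume $\hat u_+\ne0$, and let $E_0=\min\supp\hat u_+$. Titchmarsh's theorem \cite[Theorem 4.3.3]{Hor} states that the convex hulls of the supports of compactly supported distributions add under convolution. We apply it after cutting off $\hat u_+$ far to the right. It shows that $E_0-\nu_*\in(0,E_0)$ lies in the support of $\hat{\tilde v}*\hat u_+$. On the other hand, $\hat{\tilde v}*\hat u_-$ is supported in $(-\infty,0)$. This contradicts \eqref{supp}.

(b) Suppose that silent functions exist along a sequence $h\to0$. Translate and normalise them so that $\|u\|_\infty=1$ and $|u(0)|\ge1/2$. By compactness we obtain a bounded limit $u\ne0$ with $\LL_0u=0$. By \eqref{supp} we also obtain $\tilde V$ in the hull of $V$ such that $\widehat{\tilde Vu}=0$ on $(-1,1)$. The multiplier $\lambda+i\gamma$ of $\LL_0$ vanishes only at $\pm1$, so $u=a_+e^{-it}+a_-e^{it}$. The coefficients of $\tilde Vu$ at the frequencies $\pm(1-\nu)$ vanish:
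\[
a_+\tilde V_{-\nu}+a_-\tilde V_{2-\nu}=0,\qquad a_+\tilde V_{\nu-2}+a_-\tilde V_\nu=0 .
\]
The determinant is $|V_\nu|^2-|V_{2-\nu}|^2\ne0$, a contradiction.

(c) The hull consists of translates, so we may take $\tilde v=v$. If a silent $u$ vanishes at some $t$, Lemma \ref{virial} gives $p=0$ outside $[-1,1]$, while $p'=0$ inside. Then $u=c\sin(\cdot-t)$, which forces $v=0$. So silent functions have no zeros, and they span a space of dimension at most one. This space is invariant under translation by a period. Hence a silent function has the form $u=\sum_ku_ke^{-iE_kt}$, with $E_k=E_0+k\omega$ real and
\begin{equation}\label{floq}
\lambda(E_k)u_k=h\sum_lV_{(k-l)\omega}u_l,\qquad u_k=0\ \text{ if }|E_k|<1 .
\end{equation}

Suppose this happens along a sequence $h\to0$. We have $\sum\lambda(E_k)^2|u_k|^2\le h^2\|V\|_\infty^2\sum|u_k|^2$. After relabelling, and if necessary replacing $(u,V)$ by $(\bar u,-V)$, we may therefore assume that $u_0=1$, $E_0\geq1$ and $E_0\to1$. The other $E_k$ stay away from $\pm1$, because $2/\omega\notin\N$. Thus $(u_k)_{k\ne0}=O(h)$, and $\lambda(E_k)u_k=hV_{k\omega}+O(h^2)$, both in $\ell^2$. As $V$ is real, this implies $V_{k\omega}=0$ for $0<|k|\omega<2$. The equation with $k=0$ becomes
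\[
0\le\lambda(E_0)=hV_0-h^2\sum_{k\omega>2}|V_{k\omega}|^2\Big(\frac1{\lambda(k\omega-1)}-\frac1{\lambda(k\omega+1)}\Big)+o(h^2).
\]
The sum is positive, since $V$ is not constant. So $V_0\ne0$, and then $E_0>1$ for small $h$. Consequently
\begin{equation}\label{mode}
\sum_ku_k\,z(E_k)^{|x|}e^{-iE_kt}
\end{equation}
solves the Schr\"odinger equation and has a precompact orbit in $\ell^2(\Z)$. It is thus a non-zero trapped mode. We have found $V_0\ne0$ and $b\ne0$, contrary to (c).
\end{proof}

\begin{rmk}
The threshold $1$ in (a) cannot be raised. Let $v=h\cos\omega t$ with $\omega>1$. Consider the compact Jacobi matrix on $k\geq1$ with zero diagonal and off-diagonal entries $\frac12\big(\lambda(k\omega)\lambda((k+1)\omega)\big)^{-1/2}$. Let $(y_k)$ be an eigenvector with eigenvalue $1/h>0$. Put $E_0=0$, $u_0=0$, $u_k=\lambda(k\omega)^{-1/2}y_k$ and $u_{-k}=(-1)^ku_k$. This solves \eqref{floq}, so \eqref{mode} is a trapped mode. States of this type are known in physics as Floquet bound states in the continuum \cite{LDV}.
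\end{rmk}

\end{document}
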